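\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\js}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\md}[1]{\ (\mathrm{mod}\ #1)}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{The first moment of Sali\'e sums without automorphic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Louvel's asymptotic formula for Sali\'e sums
over moduli in an arithmetic progression, with the same error term and
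the same explicit constant. It uses Gauss sums, binary quadratic forms
and Weil's bound for Kloosterman sums, and needs neither modular forms
nor spectral theory. The constant comes out of a telescoping series, as
a character sum over the solutions of one linear congruence.
\end{abstract}
\maketitle

\section{Introduction}

Let $c$ be odd and positive, and put $e(z)=\exp(2\pi iz)$. The Sali\'e
sum of modulus $c$ and its normalization are
\[
K_2(m,n;c)=\sum_{\substack{x\md c\\(x,c)=1}}\js xc
e\left(\frac{mx+n\bar x}{c}\right),
\qquad
T(m,n;c)=\frac{K_2(m,n;c)}{\epsilon_c\sqrt c},
\]
where $\epsilon_c$ is $1$ or $i$ according as $c\equiv1$ or $3\md4$.

Since the work of Sali\'e \cite{Sa}, these sums have been known to be
exponential sums over the square roots of $mn$ modulo $c$, at least
when $(n,c)=1$. Their average over $c$ was determined by Louvel
\cite[Theorem 1.1]{Lo}, and our purpose is to give a simpler proof of
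his theorem. In the statement, $\chi_f$ is the primitive character
attached to $\mathbb{Q}(\sqrt f)$. We write $a\mid b^\infty$ when all
prime factors of $a$ divide $b$, and $(a,b^\infty)$ for the largest
divisor of $a$ with this property.

\begin{thm}[Louvel]\label{thm}
Fix coprime odd positive integers $D$ and $f$, an even primitive
character $\chi$ modulo $f$, integers $m,n$, and $\eps>0$. For
$X\geqslant2$ put
\[
S(X)=\sum_{\substack{0<c\leqslant X\\ c\ \mathrm{odd},\ D\mid c}}
\chi(c)\,T(m,n;c).
\]
Then $S(X)=O(X^{3/4+\eps})$ whenever $\chi\ne\chi_f$, $m<0$ or $n<0$.
For $\chi=\chi_f$ and $m,n>0$,
\[
S(X)=C(D,f,m,n)\,X+O(X^{3/4+\eps}).
\]
The constant vanishes unless $m=tfs^2m'^2$ and $n=tfs^2n'^2$ with
positive integers $t,s,m',n'$ such that
\begin{itemize}
\item[$(i)$] $t\equiv1\md4$ is square-free, $s\mid t^\infty$ and
$s^2t^3\mid D$;
\item[$(ii)$] $(m'n',t)=1$;
\item[$(iii)$] $(m',D_1)=(n',D_1)$, where $D_1^2$ is the largest square
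dividing $D/(D,t^\infty)$.
\end{itemize}
In that case
\[
\begin{split}
C(D,f,m,n)=\frac8{\pi^2}\frac{s\sqrt t}{D}\js{fm'n'}{t}(m',D_1)
\prod_{p\mid Df}(1+p^{-1})^{-1}\\
\times\prod_{p\mid t}(1-p^{-1})^{-1}
\prod_{p\mid D_1/(m',D_1)}(1-p^{-1})^{-1}.
\end{split}
\]
Thus the constant is non-negative when $D=1$.
\end{thm}

The proof in \cite{Lo} is the only earlier proof of the whole statement
that we know. It continues the Kloosterman--Selberg zeta function of
weight $1/2$, following Goldfeld and Sarnak \cite{GS}. The residue is
then computed from the Serre--Stark basis \cite{SS}, which has to be
orthogonalized by the Rankin--Selberg method and expanded at a second
cusp.

Closely related sums have been treated without spectral theory. Hooley
\cite{Ho} obtained the exponent $3/4$ for the Weyl sums over the roots
of $v^2\equiv\Delta\md c$ when $\Delta$ is not a square. For reducible
quadratics, Dartyge and Martin \cite[Theorem 1]{DM} proved an
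asymptotic formula with error $O(X^{4/5+\eps})$, and with error
$O(X^{3/4+\eps})$ under a coprimality hypothesis. We borrow from both
papers. Proposition \ref{prop:roots} is Hooley's argument with a
periodic weight. Proposition \ref{prop:split} uses the factorization of
the modulus and the reciprocity step of \cite{DM}; Sali\'e sums are
already expanded over such factorizations by Iwaniec \cite{Iw}.

To reach Theorem \ref{thm} in this way, one has to deal with the part
$q$ of the modulus composed of primes dividing $mnD$. Three
observations do this.

First, T\'oth's evaluation of Sali\'e sums \cite{To} extends in a few
lines to all odd moduli, at the price of a periodic weight (Lemma
\ref{lem:salie}). The result is a relative of Kohnen's identity
\cite[Proposition 5]{Ko} (see also \cite{AAW}), but needs no genus
characters and no fundamental discriminants.

Second, when $mn$ is a square we keep $q$ inside the modulus of the
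Kloosterman sums. This avoids the splitting into classes modulo $q$
that leads to the exponent $4/5$ in \cite{DM}.

Third, in the main term the reciprocity step completes a square in the
phase of the Sali\'e sum. What remains is a series of Gauss sums, and
this series telescopes (Lemma \ref{lem:tel}).

\begin{rem}
The only deep result we use is Weil's bound \eqref{eq:weil}, and its
depth affects only the exponent. With Kloosterman's elementary exponent
$3/4$ in place of $1/2$, the same proof gives the same constant and the
error $O(X^{7/8+\eps})$. The spectral proof needs a comparable input
for its error term, namely the absence of eigenvalues strictly between
$3/16$ and $15/64$. This is usually deduced from Selberg's $3/16$
theorem, and so from Weil's bound.
\end{rem}

\noindent{\it Notations.}
A bar over an integer denotes its inverse modulo the denominator or
modulus at hand. The functions $\mu,\varphi,\tau$ are those of M\"obius
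and Euler and the divisor function, and $\one_P$ is the indicator of
the condition $P$. The mean value of a function $F$ on $\Z$ is
$\M(F)=\lim_{Y\to\infty}Y^{-1}\sum_{1\leqslant w\leqslant Y}F(w)$; we
write $\M_w$ to name the variable. Implied constants may depend on
$m,n,D,f,\eps$.

\section{Complete and incomplete exponential sums}\label{sec:sums}

For odd $g$ put $G_g(v)=K_2(v,0;g)=\sum_{x\md g}\js xg e(vx/g)$. We use
Gauss's formula
\begin{equation}\label{eq:gauss}
\sum_{y\md k}e\left(\frac{ay^2}{k}\right)=\js ak\epsilon_k\sqrt k
\qquad(k\text{ odd},\ (a,k)=1),
\end{equation}
whose left side equals $G_k(a)$ when $k$ is prime. We also use Weil's
bound \cite[Corollary 11.12]{IK}: for all integers $a,b$ and
$k\geqslant1$,
\begin{equation}\label{eq:weil}
|\Kl(a,b;k)|\leqslant\tau(k)(a,b,k)^{1/2}k^{1/2},\qquad
\Kl(a,b;k)=\sum_{\substack{x\md k\\(x,k)=1}}
e\left(\frac{ax+b\bar x}{k}\right).
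\end{equation}

Clearly $T(m,n;c)=T(n,m;c)$ and $|T(m,n;c)|\leqslant\sqrt c$. Let $q$
and $r$ be odd and coprime. The Chinese remainder theorem gives
$K_2(m,n;qr)=K_2(m\bar r,n\bar r;q)K_2(m\bar q,n\bar q;r)$. Replace $x$
by $rx$ in the first factor and by $qx$ in the second. Since
$\epsilon_{qr}=\js qr\js rq\epsilon_q\epsilon_r$ by quadratic
reciprocity, we get
\begin{equation}\label{eq:mult}
T(m,n;qr)=T(m,n\bar r^2;q)\,T(m,n\bar q^2;r).
\end{equation}
In particular $T(m,0;c)$ is multiplicative in $c$.

\begin{lemma}\label{lem:salie}
Let $c$ be odd, $n\neq0$ and $(u,c)=1$. Write $g=(n,c)$, $c=gk$ and
$n=gn_0$. Then
\[
T(m,nu^2;c)=\frac{\epsilon_k}{\epsilon_c\sqrt g}\js{n_0}{k}
\sum_{\substack{y\md k\\ ny^2\equiv m\md k}}
G_g\left(\frac{m-ny^2}{k}\right)e\left(\frac{2n_0uy}{k}\right).
\]
\end{lemma}

\begin{proof}
Note that $(2n_0u,k)=1$ and $n_0/k=n/c$. We compute in two ways
\[
\Sigma=\sum_{x\md c}\ \sum_{y\md k}\js xg
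e\left(\frac{mx}{c}+\frac{n_0(2uy-xy^2)}{k}\right).
\]
If $(x,k)>1$, the sum over $y$ vanishes, as the shift
$y\mapsto y+k/(x,k)$ shows. If $(x,k)=1$, then
$2uy-xy^2\equiv u^2\bar x-x(y-u\bar x)^2\md k$. The complex conjugate
of \eqref{eq:gauss} therefore gives
\[
\Sigma=\js{n_0}{k}\epsilon_k^{-1}\sqrt k\,K_2(m,nu^2;c).
\]
On the other hand, $\sum_{x\md c}\js xg e(x(m-ny^2)/c)$ equals
$k\,G_g((m-ny^2)/k)$ if $k\mid m-ny^2$, and is zero otherwise.
Comparing the two results proves the lemma.
\end{proof}

For $g=1$, the substitution $v=ny$ gives back the classical formula
\begin{equation}\label{eq:salie}
T(m,nu^2;c)=\js nc\sum_{\substack{v\md c\\v^2\equiv mn\md c}}
e\left(\frac{2uv}{c}\right)\qquad((nu,c)=1).
\end{equation}

\begin{lemma}\label{lem:tel}
Let $p$ be an odd prime and $z\in\Z$. For $\delta\geqslant1$,
\[
\sum_{j\geqslant\delta}\frac{T(z^2,0;p^j)}{p^j}=\beta_\delta,
\qquad\text{where}\quad
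\beta_\delta=p^{\lfloor\delta/2\rfloor-\delta}\,
\one_{p^{\lfloor\delta/2\rfloor}\mid z}.
\]
For $\delta=0$ the sum equals $1+p^{-1}$.
\end{lemma}

\begin{proof}
Let $j\geqslant1$. As $\js xp^j$ has period $p$, the sum $G_{p^j}(z^2)$
vanishes unless $z^2=p^{j-1}v$ with $v\in\Z$, and then it equals
$p^{j-1}\sum_{x\md p}\js xp^je(vx/p)$. For even $j$ we have $p\mid v$,
and the last sum is $p-1$. For odd $j$ the integer $v$ is a square, and
the last sum is $\epsilon_p\sqrt p\,\one_{p\nmid v}$. Hence
\[
\frac{T(z^2,0;p^j)}{p^j}=
\begin{cases}
(p^{-i}-p^{-i-1})\,\one_{p^i\mid z}&\text{if }j=2i,\\
p^{-i-1}\,(\one_{p^i\mid z}-\one_{p^{i+1}\mid z})&\text{if }j=2i+1.
\end{cases}
\]
In both cases this is $\beta_j-\beta_{j+1}$, so the series telescopes.
Finally, the term $j=0$ is $1$, and $\beta_1=p^{-1}$.
\end{proof}

The next lemma is the usual completion of an incomplete Kloosterman
sum. It matters below that the first error term is uniform in $\ell$.

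\begin{lemma}\label{lem:inc}
Let $\phi$ be a function on $\Z$ of period $N$ with
$|\phi|\leqslant1$, and let $\ell\in\Z$, $k\geqslant1$. Put
$E(x)=\phi(x)e(\ell\bar x/k)$ if $(x,k)=1$, and $E(x)=0$ otherwise. For
every interval $I$ of finite length $|I|$,
\[
\sum_{x\in I}E(x)=|I|\,\M(E)+O(k^{1/2+\eps}),\qquad
\M(E)\ll(\ell,k)^{1/2}k^{-1/2+\eps},
\]
with constants depending only on $N$ and $\eps$.
\end{lemma}

\begin{proof}
By linearity we may take $\phi(x)=e(jx/N)$. Fourier inversion modulo
$k$ gives
\[
E(x)=\frac1k\sum_{a\md k}\Kl(-a,\ell;k)\,e\left(\frac{vx}{Nk}\right),
\qquad v=jk+aN.
\]
The integers $v$ are distinct, and we choose the representatives $a$ so
that $|v|\leqslant Nk/2$. The mean $\M(E)$ is the term with $v=0$, or
zero if there is none, and \eqref{eq:weil} bounds it as claimed. This
term contributes $|I|\,\M(E)+O(1)$. For $v\ne0$ the exponential has sum
$O(Nk/|v|)$ over $I$, and $(a,k)$ divides $(v,k)$. By \eqref{eq:weil}
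these terms contribute
\[
\ll\tau(k)k^{1/2}\sum_{1\leqslant v\leqslant Nk}\frac{(v,k)}{v}
\ll k^{1/2+\eps}.\qedhere
\]
\end{proof}

\section{Roots of quadratic congruences}\label{sec:roots}

This section settles the case where $mn$ is not a square. Let $\Delta$
be an integer that is not a square. We consider the integral forms
$[A,B,A']=Ax^2+2Bxy+A'y^2$ with $B^2-AA'=\Delta$, and recall two
classical facts \cite[Part Four]{La}. These forms fall into finitely
many classes under $SL_2(\Z)$. The stabilizer $\Aut(Q)$ of a form $Q$
is a finite group of rotations if $\Delta<0$; if $\Delta>0$ and
$Q=L_1L_2$ with real linear forms $L_1,L_2$, it consists of the maps
$(L_1,L_2)\mapsto\pm(\eta^jL_1,\eta^{-j}L_2)$, $j\in\Z$, for some
$\eta>1$.

\begin{prop}\label{prop:roots}
Let $W$ be a function on the forms with $A>0$. Suppose that $W$ depends
only on the coefficients modulo some $N\geqslant1$, and is invariant
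under the translation $[A,B,A']\mapsto[A,B+A,A'+2B+A]$. Then, for each
integer $\ell\neq0$,
\[
\sum_{0<A\leqslant X}\ \sum_{\substack{B\md A\\B^2\equiv\Delta\md A}}
W\Big[A,B,\frac{B^2-\Delta}{A}\Big]\,e\left(\frac{\ell B}{A}\right)
\ll_{\Delta,W,\ell,\eps}X^{3/4+\eps}.
\]
\end{prop}

\begin{proof}
It is enough to treat the forms $[A,B,A']=Q\circ\gamma$ in the class of
a single form $Q=[\alpha,\beta,\alpha']$, positive definite if
$\Delta<0$. For
$\gamma=\left(\begin{smallmatrix}x&x'\\y&y'\end{smallmatrix}\right)
\in SL_2(\Z)$ we have $A=Q(x,y)$ and
$B=\alpha xx'+\beta(xy'+x'y)+\alpha'yy'$, whence
\begin{equation}\label{eq:AB}
y'A-yB=\alpha x+\beta y .
\end{equation}
The first column of $\gamma$ determines $Q\circ\gamma$ up to
translations. So the pairs $(A,B\bmod A)$ of the class correspond
bijectively to the $\Aut(Q)$-orbits of primitive vectors $(x,y)$ with
$Q(x,y)>0$. If $\Delta<0$, we sum over all primitive vectors of
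$\Omega=\mathbb{R}^2$ and divide by $|\Aut(Q)|$. If $\Delta>0$, each
orbit has exactly one point in
$\Omega=\{0<L_2\leqslant L_1<\eta^2L_2\}$. In both cases $\Omega$ is
convex, and $Q(x,y)\asymp x^2+y^2$ on $\Omega$.

If the first columns of $\gamma_1$ and $\gamma_2$ agree modulo $N$,
then $\gamma_1^{-1}\gamma_2\equiv
\left(\begin{smallmatrix}1&*\\0&1\end{smallmatrix}\right)\md N$. Hence
$W(Q\circ\gamma)=\phi(x,y)$ for some function $\phi$ on $(\Z/N\Z)^2$.
At most two primitive vectors have $y=0$. For the others,
\eqref{eq:AB} and $xy'\equiv1\md y$ give
$e(\ell B/A)=e(\ell\bar x/y)+O(1/|y|)$. Up to an error
$O(\sqrt X\log X)$, we are left with
\[
\sum_{0<|y|\ll\sqrt X}\
\sum_{\substack{x:\ (x,y)\in\Omega,\ Q(x,y)\leqslant X\\ \gcd(x,y)=1}}
\phi(x,y)\,e\left(\frac{\ell\bar x}{y}\right).
\]
Here $x$ runs over at most two intervals, of length $O(\sqrt X)$. By
Lemma \ref{lem:inc} the inner sum is $O(\sqrt X\,|y|^{-1/2+\eps})$, and
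summing over $y$ finishes the proof.
\end{proof}

\begin{cor}\label{cor:nonsquare}
If $mn$ is not a square, then $S(X)\ll X^{3/4+\eps}$.
\end{cor}

\begin{proof}
Fix an odd positive divisor $g$ of $n$, and apply Lemma \ref{lem:salie}
with $u=1$ to the moduli $c=gk$ with $(n,c)=g$. The last condition
means $(n_0,k)=1$, and is enforced by the symbol $\js{n_0}k$. Put
$\Delta=mn$, $A=|n|k$ and $B=|n|y$. Then
$A'=(B^2-\Delta)/A=\sgn(n)(ny^2-m)/k$, so $ny^2\equiv m\md k$ is
equivalent to $B^2\equiv\Delta\md A$. The contribution of $g$ to $S(X)$
is thus the sum of Proposition \ref{prop:roots} over
$A\leqslant|n|X/g$, with $\ell=2n_0$ and
\[
W[A,B,A']=\chi(gk)\frac{\epsilon_k}{\epsilon_{gk}\sqrt g}\js{n_0}{k}
G_g(-\sgn(n)A')
\]
when $n\mid A$, $n\mid B$, $k=A/|n|$ is odd and $D\mid gk$, and $W=0$
otherwise. This function depends only on the coefficients modulo
$4n^2Df$. It is invariant under translation, because $g\mid 2B+A$ on
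its support.
\end{proof}

\section{Asymptotic behavior of the first moment}\label{sec:asymp}

Put $M=4Df\max(1,|m|)\max(1,|n|)$, and let $\mathcal D$ be the set of
positive $q\mid M^\infty$ with $D\mid q$ and $(q,2f)=1$. The odd
multiples of $D$ prime to $f$ are exactly the products $c=qr$ with
$q\in\mathcal D$ and $(r,M)=1$. The set $\mathcal D$ is sparse:
\begin{equation}\label{eq:sparse}
\sum_{q\mid M^\infty}q^{-\sigma}=\prod_{p\mid M}(1-p^{-\sigma})^{-1}
<\infty\qquad(\sigma>0).
\end{equation}

In the next two propositions $mn$ is a non-zero square. Thus $m=dm_1^2$
and $n=dn_1^2$, with $m_1,n_1\geqslant1$ and $d$ square-free of either
sign. Let $\psi$ be the character modulo $M$ with
$\psi(r)=\chi(r)\js dr$ for positive $r$ prime to $M$. For
$q\in\mathcal D$ and each of the two square roots $h=\pm dm_1n_1$ of
$mn$, define
\[
F_{h,q}(r)=\chi(q)\,\psi(r)\,T(m,n\bar r^2;q)\,
e\left(-\frac{2h\bar r}{q}\right),
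\]
with $F_{h,q}(r)=0$ if $(r,M)>1$. This function has period $Mq$.

\begin{prop}\label{prop:split}
We have $S(X)=CX+O(X^{3/4+\eps})$, where
\[
C=\prod_{p\nmid M}(1-p^{-2})\sum_h\sum_{q\in\mathcal D}
\frac{\M(F_{h,q})}{q}.
\]
\end{prop}

\begin{proof}
For $k\mid M^\infty$ the congruence $ny^2\equiv m\md k$ has $O(1)$
solutions. Indeed, a prime power $p^j\mid k$ divides $(ny-h)(ny+h)$, so
one of the two factors is divisible by $p^j/(2h,p^j)$. This leaves
$O(1)$ classes $y$ modulo $p^j$, and only primes $p\mid M$ occur. Lemma
\ref{lem:salie} with $c=q$ and $u=\bar r$ now shows that
\begin{equation}\label{eq:F}
F_{h,q}(r)=\psi(r)\sum_\ell\lambda_\ell\,
e\left(\frac{\ell\bar r}{q}\right),
\qquad\sum_\ell|\lambda_\ell|\ll1,
\end{equation}
uniformly in $q$, with coefficients $\lambda_\ell$ independent of $r$.
In particular $F_{h,q}\ll1$.

By \eqref{eq:mult} and \eqref{eq:salie},
\[
\chi(qr)T(m,n;qr)=\chi(q)\psi(r)T(m,n\bar r^2;q)
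\sum_{v^2\equiv mn\md r}e\left(\frac{2v\bar q}{r}\right).
\]
Let $r>1$. As $(r,2mn)=1$, the roots $v$ correspond bijectively to the
triples $(h,a,b)$ with $r=ab$, $(a,b)=1$ and $0<a<b$, through
$v\equiv-h\md a$ and $v\equiv h\md b$. Writing $v=h+(v-h)$ and using
$\bar q/r+\bar r/q\equiv1/(qr)\md1$, we find
\[
\frac{v\bar q}{r}\equiv\frac{h}{qr}-\frac{h\bar r}{q}
-\frac{2h\,\overline{qb}}{a}\md1 .
\]
Replacing $e(2h/(qr))$ by $1$ costs $O(\sum_{c\leqslant X}\tau(c)/c)$
in total. The terms with $r=1$ contribute $O(X^\eps)$ by
\eqref{eq:sparse}. Therefore
\[
S(X)=\sum_h\sum_{q\in\mathcal D}
\sum_{\substack{a<\sqrt{X/q}\\(a,M)=1}}\
\sum_{\substack{a<b\leqslant X/(qa)\\(b,a)=1}}
F_{h,q}(ab)\,e\left(-\frac{4h\,\overline{qb}}{a}\right)+O(X^\eps).
\]

Regard the summand as a function of $b$, equal to zero when $(b,a)>1$.
Its two factors have the coprime periods $Mq$ and $a$. Their mean
values are $\M(F_{h,q})$ and, since $(4h,a)=1$, $\mu(a)/a$. By
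\eqref{eq:F}, the summand is also a combination of functions
$\psi(b)e(\ell'\bar b/(qa))$, $\ell'\in\Z$, with coefficients of
bounded absolute sum. So by Lemma \ref{lem:inc} the sum over $b$ is
\[
\M(F_{h,q})\frac{\mu(a)}{a}\left(\frac{X}{qa}-a\right)
+O\big((qa)^{1/2+\eps}\big).
\]
For every $Y>0$, including $Y\leqslant1$,
\[
\sum_{\substack{a<\sqrt Y\\(a,M)=1}}\frac{\mu(a)}{a}
\left(\frac Ya-a\right)=Y\prod_{p\nmid M}(1-p^{-2})+O(\sqrt Y).
\]
Taking $Y=X/q$ and using \eqref{eq:sparse}, we conclude that
\[
S(X)-CX\ll X^\eps\sum_{q\in\mathcal D}
\Big((X/q)^{1/2}+q^{1/2}(X/q)^{3/4}\Big)\ll X^{3/4+\eps}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:const}
The constant $C$ vanishes unless $\chi=\chi_f$ and $d=tf$ with $t>0$,
$t\equiv1\md4$ and $t^3\mid D$. In that case, if $R^2$ is the largest
square dividing $D/t$,
\begin{equation}\label{eq:C}
C=\frac8{\pi^2}\frac{\sqrt t}{D}\js ft\Lambda
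\prod_{p\mid Df}(1+p^{-1})^{-1},\qquad
\Lambda=\frac{R}{\varphi(R)}
\sum_{\substack{w\md R,\ (w,R)=1\\ n_1w\equiv m_1\md R}}\js wt .
\end{equation}
\end{prop}

\begin{proof}
Let $t$ be the conductor of $\psi$. If a function $H$ has period $k$,
then
\begin{equation}\label{eq:orth}
\M(\psi H)=0\quad\text{unless}\quad t\mid k.
\end{equation}
Indeed, if $t\nmid k$, we can multiply the variable by a unit $u$
modulo $Mk$ with $u\equiv1\md k$ and $\psi(u)\ne1$.

We return to the definition of the Sali\'e sum. For $h=\pm dm_1n_1$ and
$(r,M)=1$, the factor $e(-2h\bar r/q)$ completes a square:
\begin{equation}\label{eq:square}
F_{h,q}(r)=\frac{\chi(q)\psi(r)}{\epsilon_q\sqrt q}
\sum_{\substack{x\md q\\(x,q)=1}}\js xq
e\left(\frac{dx\,(m_1\mp n_1\overline{rx})^2}{q}\right).
\end{equation}
By \eqref{eq:orth}, only the $q\in\mathcal D$ divisible by $t$
contribute to $C$. We may therefore assume that $(t,2f)=1$. As $t$ and
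$f$ are odd, $\js d\cdot$ has odd conductor, so $d\equiv1\md4$ and
$\js dr=\js r{|d|}$. As $(t,f)=1$, the component of $\chi$ at each
$p\mid f$ is cancelled by that of $\js\cdot{|d|}$. Since $\chi$ is
primitive, it follows that $|d|=tf$, that $\chi=\js\cdot f$, and that
$\psi$ is induced by $\js\cdot t$. Since $\chi$ is even, $f\equiv1\md4$
and $\chi=\chi_f$.

Let $t\mid q$. In \eqref{eq:square}, choose the representatives $x$
prime to $M$, and for each $x$ substitute
$w\equiv\pm\overline{rx}\md{Mq}$. With $z=m_1-n_1w$, this gives
\[
\M(F_{h,q})=\js{\pm1}{t}\frac{\chi(q)}{\epsilon_q\sqrt q}\,
\M_w\Bigg(\psi(w)\sum_{x\md q}\js{x}{qt}
e\left(\frac{dxz^2}{q}\right)\Bigg).
\]
The contributions of the two values of $h$ cancel unless
$t\equiv1\md4$, which we now assume. Then $|d|\equiv1\equiv d\md4$, so
$d=tf>0$. Replacing $x$ by $\bar fx$ turns the inner sum into
$\js f{qt}t^{-1}G_{qt}(t^2z^2)$. Since $\chi(q)\js fq=1$ and
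$\epsilon_{qt}=\epsilon_q$, we obtain, for both values of $h$,
\begin{equation}\label{eq:mean}
\frac{\M(F_{h,q})}{q}=\js ft\sqrt t\;
\M_w\left(\psi(w)\frac{T(t^2z^2,0;qt)}{qt}\right).
\end{equation}

We sum this over $q$. Let $D'$ be the least common multiple of $D$ and
$t$, and let $(tR)^2$ be the largest square dividing $tD'$. The integer
$k=qt$ runs over the multiples of $tD'$ with $k\mid M^\infty$ and
$(k,2f)=1$. By multiplicativity and Lemma \ref{lem:tel},
\begin{equation}\label{eq:euler}
\sum_k\frac{T(t^2z^2,0;k)}{k}=\frac{R}{D'}\,\one_{R\mid z}
\prod_{\substack{p\mid M\\p\nmid2fD'}}(1+p^{-1}).
\end{equation}
The terms are at most $k^{-1/2}$ in absolute value. So the series
converges uniformly in $w$, and summation commutes with $\M_w$.

By \eqref{eq:orth}, $\M_w(\psi(w)\one_{R\mid z})$ vanishes unless
$t\mid R$, that is, unless $t^3\mid D$. In that case $D'=D$, the
integer $R$ is the one in the statement, and
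$R\,\M_w(\psi(w)\one_{R\mid z})=\Lambda\varphi(M)/M$. Now \eqref{eq:C}
follows from \eqref{eq:mean}, \eqref{eq:euler} and
\[
2\,\frac{\varphi(M)}{M}\prod_{p\nmid M}(1-p^{-2})
\prod_{\substack{p\mid M\\p\nmid2Df}}(1+p^{-1})
=\frac{2}{\zeta(2)}\prod_{p\mid2Df}(1+p^{-1})^{-1}
=\frac8{\pi^2}\prod_{p\mid Df}(1+p^{-1})^{-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Suppose first that $mn\ne0$. If $\chi=\chi_f$ and $m,n$ have the shape
described in the theorem, then $tf$ is square-free, so that $d=tf$,
$m_1=sm'$ and $n_1=sn'$. By Corollary \ref{cor:nonsquare} and
Propositions \ref{prop:split} and \ref{prop:const}, it thus remains
only to evaluate $\Lambda$.

The congruence $n_1w\equiv m_1\md R$ has a solution prime to $R$ if and
only if $(m_1,R)=(n_1,R)$. Call this common value $\rho$. The solutions
are then the $\varphi(R)/\varphi(R/\rho)$ units lying in the single
class $(n_1/\rho)w\equiv m_1/\rho$ modulo $R/\rho$. The character
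$\js\cdot t$ is constant on them if $t\mid R/\rho$, and has sum zero
otherwise. Hence $\Lambda=0$ unless
\begin{equation}\label{eq:cond}
(m_1,R)=(n_1,R)=\rho\quad\text{and}\quad t\rho\mid R,
\end{equation}
and then
\[
\Lambda=\js{m_1n_1/\rho^2}{t}\frac{R}{\varphi(R/\rho)}
=\rho\js{m_1n_1/\rho^2}{t}\prod_{p\mid R/\rho}(1-p^{-1})^{-1}.
\]
We have $R=(R,t^\infty)D_1$. At the primes dividing $t$,
\eqref{eq:cond} says that $(m_1,t^\infty)$ and $(n_1,t^\infty)$ have a
common value $s$ with $ts\mid R$, that is, with $s^2t^3\mid D$. With
$m_1=sm'$ and $n_1=sn'$, these are conditions $(i)$ and $(ii)$. At the
other primes, \eqref{eq:cond} is condition $(iii)$. Finally
$\rho=s\,(m',D_1)$, the symbol equals $\js{m'n'}t$, and the prime
factors of $R/\rho$ are those of $t$ and of $D_1/(m',D_1)$. So
\eqref{eq:C} is the constant of the theorem. If $D=1$, then $t=1$ and
the constant is non-negative.

Suppose now that $mn=0$, say $n=0$ by symmetry. A real even primitive
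character of odd conductor $f$ equals $\chi_f$. So the theorem makes an
assertion only if $\chi$ is not real or $m<0$. Let $(r,M)=1$. If
$m\ne0$, then \eqref{eq:salie} gives
$T(m,0;r)=T(0,m;r)=\js mr\mu^2(r)$. If $m=0$, then
$T(0,0;r)=\varphi(k)$ when $r=k^2$, and $T(0,0;r)=0$ when $r$ is not a
square. Let $\xi$ be the character modulo $M$ induced by
$\chi\js m\cdot$ in the first case and by $\chi^2$ in the second. It is
not principal, because $\chi$ is not real or $\xi$ is odd. Its partial
sums are therefore bounded, and for $Y\geqslant1$
\[
\sum_{\substack{r\leqslant Y\\(r,M)=1}}\chi(r)T(m,0;r)=
\begin{cases}
\sum_{a^2b\leqslant Y}\mu(a)\xi(a^2b)\ll\sqrt Y&\text{if }m\ne0,\\[1mm]
\sum_{ab\leqslant\sqrt Y}\mu(a)\,b\,\xi(ab)\ll\sqrt Y\log2Y
&\text{if }m=0.
\end{cases}
\]
Take $Y=X/q$, multiply by $\chi(q)T(m,0;q)\ll\sqrt q$, and sum over the
$O(X^\eps)$ elements $q\leqslant X$ of $\mathcal D$. This gives
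$S(X)\ll X^{1/2+\eps}$.
\end{proof}

\section{Numerical examples}

Formula \eqref{eq:C} is easy to evaluate by hand. The first six rows
below are the cases that Louvel tested numerically in
\cite[Section 5]{Lo}, and the constants agree with his. In the last row
the congruence is $2w\equiv1\md5$. Its solution is a quadratic
non-residue, so the constant is negative.
\[
\begin{array}{cccc|ccc|c}
m&n&D&f&t&R&\Lambda&\pi^2C\\ \hline
1&1&27&1&1&3&3/2&1/3\\
1&1&45&1&1&3&3/2&1/6\\
1&1&1&1&1&1&1&8\\
5&5&3&5&1&1&1&5/3\\
5&5&7&5&1&1&1&5/6\\
5&5&125&1&5&5&5/4&\sqrt5/15\\
5&20&125&1&5&5&-5/4&-\sqrt5/15
\end{array}
\]

\end{document}
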